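\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Stability of scattering transforms on $L^2$]{Deformation stability of scattering transforms on $L^2$: a sharp criterion}
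\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mallat designed the scattering transform to be a nonexpansive, norm preserving and translation invariant representation of $L^2$ signals that is Lipschitz continuous under small diffeomorphisms. His stability bound, however, involves a mixed scattering norm, which is infinite on a dense subset of $L^2$. We construct scattering transforms on the line, with analytic Schwartz filters, that are stable at infinite depth on the whole of $L^2$, for all deformations of class $C^{1+\alpha}$, $\alpha>0$. For Meyer-type filter banks with regularly growing cut frequencies $\omega_k$, this happens if and only if $\sum_{k\ge0}1/\log(\omega_{k+1}/\omega_k)<\infty$. When the series diverges, as it does for wavelets, arbitrarily small smooth deformations make the features of suitable signals almost orthogonal. Finally, no directional filter bank is stable on $L^2$ under $C^1$ deformations and, in dimension $d\ge2$, none is stable even under smooth ones.
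\end{abstract}
\maketitle

\section{Introduction}

A recurring theme in the mathematics of deep convolutional networks is how a cascade of filters and pointwise nonlinearities can be insensitive to small changes of coordinates without discarding the high frequencies of its input. In \cite{M}, St\'ephane Mallat cast this as a design problem. Set $L_\tau f(x)=f(x-\tau(x))$. One looks for a map $\Phi$ from $L^2(\R^d)$ to a Hilbert space, computed by such a cascade, with three properties.
\begin{enumerate}
\item \emph{$\Phi$ is nonexpansive and preserves the norm.}
\item \emph{$\Phi$ is translation invariant.}
\item \emph{$\Phi$ is Lipschitz continuous under deformations.} For $f$ supported in a compact set $\Omega$ and $\|D\tau\|_{L^\infty}\le1/2$,
\begin{equation}\label{goal}
\|\Phi(L_\tau f)-\Phi(f)\|\le C_\Omega\big(\|D\tau\|_{L^\infty}+\|D^2\tau\|_{L^\infty}\big)\|f\|_{L^2}.
\end{equation}
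\end{enumerate}
To our knowledge, no scattering transform has been shown to have all three. In this paper we construct such transforms on the line, and we show that directional filters cannot produce one in higher dimension.

\subsection{The scattering transform and its stability}
Consider a Parseval filter bank with low-pass filter $\phi$ and high-pass filters $\psi_\lambda$, $\lambda\in\Lambda$ (see Section \ref{sec-pre}). Set $U[\lambda]f=|f*\psi_\lambda|$, and $U[p]=U[\lambda_n]\cdots U[\lambda_1]$ for a path $p=(\lambda_1,\dots,\lambda_n)$. The scattering transform is the family
\[
Sf=(U[p]f*\phi)_{p\in\mathcal P}\in\ell^2(\mathcal P;L^2(\R^d)),\qquad \mathcal P=\bigcup_{n\ge0}\Lambda^n .
\]
It is nonexpansive, and Getter \cite{G} proved that it always preserves the norm. Translation invariance is reached as the width $2^J$ of the low-pass filter tends to infinity.

The third property is more delicate. For wavelets, Mallat \cite[Theorem 2.12]{M} proved a stability bound in which $\|f\|_{L^2}$ is replaced by the mixed norm $\sum_{n}\|U[\Lambda^n]f\|$. F\"uhr and Getter \cite{FG} showed that this quantity is infinite on a dense subset of $L^2$. Truncating the network restores the $L^2$ norm, but at the expense of norm preservation. Nicola and Trapasso \cite{NT} extended Mallat's bound to deformations of class $C^{1+\alpha}$, exhibited instabilities below $C^1$, and raised the question of the endpoint estimate
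\begin{equation}\label{endpoint}
\|S(L_\tau f)-Sf\|\le C\big(2^{-J}\|\tau\|_{L^\infty}+\|D\tau\|_{L^\infty}\big)\|f\|_{L^2}.
\end{equation}
The estimates available for other filters, such as those in \cite{CL,WB}, require regular inputs. Recently, Getter and Trapasso \cite{GT} asked which frequency geometries support deformation stability. They proved that planar wave-packet systems with channels thinner than wavelets are unstable on $L^2$ from the first layer on, and they identified the critical Sobolev exponents.

\subsection{A scale of frequency partitions}
We shall see that the threshold for stability on $L^2$ lies on the other side of wavelets, among filters whose relative bandwidth grows with the frequency.

Let $d=1$. Given an increasing sequence $(\omega_k)_{k\in\Z}$ with $\omega_k=2^k$ for $k\le0$, set
\[
t_k=\log\omega_k,\qquad w_k=\log(\omega_{k+1}/\omega_k).
\]
We call the sequence \emph{regular} if $\inf_kw_k>0$ and the ratios $w_{k+1}/w_k$ are bounded above and away from zero. Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$, $\theta=\pi/2$ on $[1,\infty)$ and $\theta'>0$ on $(0,1)$. The functions
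\[
\gamma_k(t)=\sin\theta\Big(\frac{t-t_{k-1}}{w_{k-1}}\Big)\cos\theta\Big(\frac{t-t_k}{w_k}\Big)
\]
are supported in $[t_{k-1},t_{k+1}]$ and satisfy $\sum_k\gamma_k^2=1$. For $k\in\Z$ and integers $J\ge0$ we define Schwartz filters by
\begin{equation}\label{bank}
\wh\psi_k(\omega)=\sqrt2\,\mathbf 1_{\{\omega>0\}}\gamma_k(\log\omega),\qquad
\wh\phi_J(\omega)=\cos\theta\Big(\frac{\log|\omega|-t_{-J}}{w_{-J}}\Big).
\end{equation}
Let $S_J$ be the scattering transform built on $\phi_J$ and $(\psi_k)_{k>-J}$. These are warped filter banks, in the spirit of \cite{HV}. The choice $\omega_k=2^k$ for all $k$ gives wavelet scattering with an analytic Meyer wavelet.

Stability is decided by the series $\sum_{k\ge0}1/w_k$. If it diverges, a signal and a tiny deformation of it may have almost orthogonal features.

\begin{theorem}\label{thm-unstable}
Let $(\omega_k)$ be regular, with $\sum_{k\ge0}1/w_k=\infty$. There exist $\tau_n\to0$ in $C_c^\infty(\R)$ and nonnegative $f_n\in C_c^\infty(-1,1)$, with $\|f_n\|_{L^2}=1$, such that
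\[
\|S_J(L_{\tau_n}f_n)-S_Jf_n\|\to\sqrt2,\qquad\text{uniformly in }J\ge0.
\]
\end{theorem}

Our main result is the converse. We write $\|\Delta\tau\|_{L^\infty}=\sup_{x,y}|\tau(x)-\tau(y)|$, and $|\cdot|_{C^\alpha}$ for the H\"older seminorm.

\begin{theorem}\label{thm-stable}
Let $(\omega_k)$ be regular, with $\sum_{k\ge0}1/w_k<\infty$, and let $0<\alpha<1$. There exists $C>0$ such that, for all $J\ge0$, all real $f\in L^2(\R)$ and all $\tau\in C^{1+\alpha}(\R)$ with $\|\tau'\|_{L^\infty}\le1/2$,
\[
\|S_J(L_\tau f)-S_Jf\|\le C\big(2^{-J}\|\tau\|_{L^\infty}+\|\Delta\tau\|_{L^\infty}+\|\tau'\|_{L^\infty}+|\tau'|_{C^\alpha}\big)\|f\|_{L^2}.
\]
\end{theorem}

For instance, the cut frequencies $\omega_k=2^{k^a}$, $k\ge1$, with $a\ge1$, give a stable transform exactly when $a>2$. The condition is asymptotic, so a stable bank may agree with wavelets up to any prescribed frequency. Moreover, signals of bandwidth $R$ are exhausted in $O(\log R)$ layers, as with wavelets (Lemma \ref{lem-drift}). Proposition \ref{prop-general} gives a version of the theorem for more general analytic filters.

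The distances $\|S_Jf-S_Jg\|$ decrease as $J\to\infty$, and their limit defines a translation invariant scattering map $\Phi$ (see Section \ref{sec-pre}). This yields a solution of the design problem.

\begin{corollary}\label{cor-mallat}
For every regular sequence, the map $\Phi$ is nonexpansive, norm preserving and translation invariant. It satisfies \eqref{goal} if and only if $\sum_{k\ge0}1/w_k<\infty$. In that case $\|\tau''\|_{L^\infty}$ can be replaced by $|\tau'|_{C^\alpha}$, for any $0<\alpha<1$.
\end{corollary}

Here is the heuristic reason for the series. In the band $[\omega_k,\omega_{k+1}]$, a dilation by $e^\sigma$ changes the distribution of energy among the channels by about $\sigma/w_k$ in Hellinger distance. The modulus of an analytic signal lowers the logarithm of the frequency at a definite rate, so energy crosses this band in $O(w_k)$ layers. If the errors of different layers add in square, the band contributes at most about $\sigma^2/w_k$. The resulting alternative resembles Kakutani's dichotomy for product measures \cite{K}. The same computation predicts the correct growth rate in the divergent case.

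\begin{theorem}\label{thm-rate}
Let $(\omega_k)$ be regular, with $w_k/\log k\to\infty$ and $\sum_{k\ge0}1/w_k=\infty$, and let $0<\alpha<1$. Let $C(R)$ be the best constant in
\[
\|S_0(L_\tau f)-S_0f\|\le C(R)\|\tau\|_{C^{1+\alpha}}\|f\|_{L^2}
\]
for real $f$ with $\supp\wh f\subset[-R,R]$ and $\|\tau'\|_{L^\infty}\le1/2$. Then, for large $R$,
\[
C(R)^2\approx\Sigma(R):=\sum_{k:\,1\le\omega_k\le R}\frac1{w_k}.
\]
\end{theorem}

In the borderline case $\omega_k=2^{k^2}$ we thus have $C(R)\approx(\log\log R)^{1/2}$.

Our last result shows that neither the dimension nor the assumption $\alpha>0$ in Theorem \ref{thm-stable} is an artifact of the construction. We call a filter bank \emph{directional} if $\wh\psi_\lambda\ge0$ and there are $c_0>0$ and unit vectors $e_\lambda$ such that
\[
\supp\wh\psi_\lambda\subset\{\omega:\ \omega\cdot e_\lambda\ge c_0|\omega|\},\qquad\lambda\in\Lambda.
\]
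No other restriction is placed on the size, shape or smoothness of the channels.

\begin{theorem}\label{thm-nogo}
Let $S$ be the scattering transform of a directional filter bank on $\R^d$. There exist $c>0$, real signals $f_n$ with $\|f_n\|_{L^2}=1$ and smooth fields $\tau_n$ such that $\|S(L_{\tau_n}f_n)-Sf_n\|\ge c$, while
\begin{enumerate}
\item[(a)] $\|\tau_n\|_{C^N}\to0$ for every $N$, if $d\ge2$;
\item[(b)] $\|\tau_n\|_{C^1}\to0$, if $d=1$.
\end{enumerate}
\end{theorem}

Hence directional scattering transforms that are stable on $L^2$ exist precisely in dimension one, and none of them satisfies \eqref{endpoint}. On the line, \eqref{endpoint} also fails for all the wavelets considered in \cite{NT} (Remark \ref{rem-wavelets}).

We leave open whether some non-directional bank of integrable filters is stable in dimension $d\ge2$. The natural radial candidates are not (Remark \ref{rem-radial}).

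\section{Preliminaries on filter banks and scattering}\label{sec-pre}

\subsection{Notation}
Input signals and deformations are real-valued. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a scalar or $\ell^2$-valued function, and $|\cdot|$ also denotes the norm of $\ell^2$. We set $\wh f(\omega)=\int e^{-i\omega\cdot x}f(x)\,dx$, and $m(D)$ is the Fourier multiplier with symbol $m$. The spectrum of $f$ is $\supp\wh f$. The circle $\T=\R/2\pi\Z$ carries its normalized measure, so that $\wh g(0)$ is the mean of $g$. We use the Sobolev spaces $H^s$ and the norm
\[
\|\tau\|_{C^{1+\alpha}}=\|\tau\|_{L^\infty}+\|\tau'\|_{L^\infty}+|\tau'|_{C^\alpha}.
\]
Unless otherwise stated, the constants implicit in $\lesssim$ and $\approx$ depend only on the filters and on $\alpha$. They never depend on $J$.

\subsection{A short review of the scattering transform}
A \emph{filter bank} on $\R^d$ is a countable family $\phi,(\psi_\lambda)_{\lambda\in\Lambda}$ in $L^1\cap L^2$, with real Fourier transforms, such that $\wh\phi$ is even, $\wh\phi(0)=1$ and
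\begin{equation}\label{LP}
\wh\phi(\omega)^2+\frac12\sum_{\lambda\in\Lambda}\big(\wh\psi_\lambda(\omega)^2+\wh\psi_\lambda(-\omega)^2\big)=1\qquad\text{for all }\omega\in\R^d.
\end{equation}
Its \emph{symbol} is the $\ell^2$-valued function $m=(\wh\phi,(\wh\psi_\lambda)_\lambda)$. We write $Af=f*\phi$, $W_\lambda f=f*\psi_\lambda$ and $S[p]=AU[p]$, with $U[\emptyset]f=f$. The concatenation of two paths is denoted by $pq$, and $U[\Lambda^n]f=(U[p]f)_{p\in\Lambda^n}$.

By \eqref{LP}, the operator $W=m(D)$ is an isometry on real functions. Since the modulus is a contraction, induction on the depth gives
\[
\|Sf-Sg\|\le\|f-g\|,\qquad \|\nabla U[\Lambda^n]f\|\le\|\nabla f\|,\qquad \sum_{q\in\mathcal Q}\|U[q]f\|^2\le\|f\|^2,
\]
where $\mathcal Q$ is any set of paths none of which extends another one.

\smallskip\noindent\emph{Norm preservation.}
We have $\|Sf\|=\|f\|$ by \cite{G}. For completeness we recall the positivity argument behind this fact. It suffices to show that $\|U[\Lambda^n]f\|\to0$ for $f\in H^1$. Choose a Schwartz function $\chi\ge0$ with $\chi(0)>0$ and spectrum in $\{\wh\phi\ge1/2\}$. For small $\delta$, a mollifier of radius $\delta$ is dominated by a multiple of $\chi$. Hence $\|u\|\le C_\delta\|Au\|+\delta\|\nabla u\|$ for $u\ge0$. Apply this to $u=U[p]f$, $p\in\Lambda^n$. Since $\sum_n\|AU[\Lambda^n]f\|^2<\infty$, we get $\limsup_n\|U[\Lambda^n]f\|\le\delta\|\nabla f\|$, and $\delta$ is arbitrary.

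We measure instability through the correlation
\[
\cor(f,\tilde f)=\frac{|\la Sf,S\tilde f\ra|}{\|f\|\,\|\tilde f\|}\in[0,1].
\]
By nonexpansiveness, a relative error $\delta$ in either argument changes it by $O(\delta)$.

\smallskip\noindent\emph{The translation invariant limit.}
For the filters \eqref{bank} we have
\begin{equation}\label{mono}
\|S_{J+1}f-S_{J+1}g\|\le\|S_Jf-S_Jg\|,\qquad \|S_J(f(\cdot-x_0))-S_Jf\|\lesssim2^{-J}|x_0|\,\|f\|.
\end{equation}
The first inequality is proved as in \cite[Proposition 2.9]{M}. Group the paths of $S_{J+1}$ by their longest initial segment $p$ without the letter $-J$, and put $v=U[p]f-U[p]g$. By nonexpansiveness, the group of $p$ contributes at most $\|v*\phi_{J+1}\|^2+\|v*\psi_{-J}\|^2=\|v*\phi_J\|^2$ to the squared distance. The second inequality holds because $S_J$ commutes with translations and its outputs have spectrum in $[-\omega_{1-J},\omega_{1-J}]$.

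By \eqref{mono} and norm preservation, $\la S_Jf,S_Jg\ra$ converges as $J\to\infty$. The limit is a positive semidefinite kernel, hence it equals $\la\Phi(f),\Phi(g)\ra$ for a map $\Phi$ with values in a Hilbert space. Then $\|\Phi(f)-\Phi(g)\|=\lim_J\|S_Jf-S_Jg\|$, and the first assertion of Corollary \ref{cor-mallat} follows.

\smallskip\noindent\emph{Symbol estimates.}
For a regular sequence, the symbol of $S_0$ satisfies
\begin{equation}\label{symbol}
|m^{(n)}(\omega)|\le C_n(1+|\omega|)^{-n},\qquad n\ge0,
\end{equation}
and $|\omega m'(\omega)|\lesssim1/w_k$ for $\omega_k\le|\omega|\le\omega_{k+1}$. For $|\omega|\ge\omega_1$, the nonzero components of the symbol of $S_J$ do not depend on $J$.

\section{Instability results when the series diverges}\label{sec-unstable}

The unstable signals are generalized Riesz products. We first show that correlations multiply when a rapidly oscillating periodic factor is inserted. We then construct, in each band, a factor that detects dilations.

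\subsection{A product inequality}
In this subsection the filter bank and the dimension are arbitrary. For $g\in L^2(\T)$ and $\xi\in\R^d$, set $g^\xi(x)=g(\xi\cdot x)$. On such functions $W_\lambda$ acts through the operator
\[
W_{\lambda,\xi}\,g(t)=\sum_{n\in\Z}\wh\psi_\lambda(n\xi)\,\wh g(n)e^{int}.
\]
For $g\ge0$ define $g_\emptyset=g$ and $g_{p\lambda}=|W_{\lambda,\xi}\,g_p|$, and set
\[
s_\xi g=(\wh{g_p}(0))_{p\in\mathcal P},\qquad Z_n(g,\xi)=(\|g_p\|)_{p\in\Lambda^n}.
\]
By \eqref{LP} we have $\wh g(0)^2+\sum_\lambda\|g_\lambda\|^2\le\|g\|^2$. Thus $s_\xi g$ has nonnegative entries and norm at most $\|g\|$. If $g,\tilde g\ge0$ have unit norm and $n\ge1$, then
\begin{equation}\label{hell}
\la s_\xi g,s_{\tilde\xi}\tilde g\ra\le1-\tfrac12\big|\wh g(0)-\wh{\tilde g}(0)\big|^2-\tfrac12\big|Z_n(g,\xi)-Z_n(\tilde g,\tilde\xi)\big|^2.
\end{equation}
Indeed, apply the Cauchy--Schwarz inequality in each subtree at depth $n$. The left-hand side is then at most the inner product of the vector $((\wh{g_p}(0))_{|p|<n},Z_n(g,\xi))$ with its analogue for $\tilde g$, and both vectors have norm at most $1$.

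\begin{lemma}\label{lem-product}
Let $h,\tilde h\ge0$ be nonzero $L^2$ functions with spectrum in $\{|\omega|\le M\}$, and let $|\xi|,|\tilde\xi|>2M$. Let $g,\tilde g\ge0$ have unit norm in $L^2(\T)$ and norm at most $G$ in $H^1(\T)$. Given $\Lambda^\sharp\subset\Lambda$, let $m^\sharp$ be obtained from $m$ by setting to zero all the components outside $\Lambda^\sharp$, including $\wh\phi$. Suppose that, for some $\eps>0$,
\begin{equation}\label{defect}
|m^\sharp(\omega)|\le\eps,\qquad |m(\zeta+\omega)-m^\sharp(\zeta)|\le\eps
\end{equation}
whenever $|\omega|\le M$ and $\zeta$ is a nonzero integer multiple of $\xi$ or $\tilde\xi$. Then, with an absolute constant $C$,
\[
\cor(g^\xi h,\tilde g^{\tilde\xi}\tilde h)\le\la s_\xi g,s_{\tilde\xi}\tilde g\ra\cor(h,\tilde h)+C(G\eps)^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|h\|=\|\tilde h\|=1$ and $G\eps\le1$. Let $0\le v\in L^2(\T)$. The terms of $v^\xi h=\sum_n\wh v(n)e^{in\xi\cdot x}h$ have disjoint spectra. Therefore
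\begin{equation}\label{exactnorm}
\|v^\xi h\|=\|v\|\,\|h\|,
\end{equation}
and \eqref{defect} gives $\|W(v^\xi h)-F\|\le\eps\|v\|$, where
\[
F=\wh v(0)\,(m-m^\sharp)(D)h+\big((W_{\lambda,\xi}\,v)^\xi h\big)_{\lambda\in\Lambda^\sharp}.
\]

Every path factors uniquely as $pq$, where all the letters of $p$ belong to $\Lambda^\sharp$ and $q$ does not begin with such a letter. Define
\[
Tv=\big(\wh{v_p}(0)\,S[q]h\big)_{pq\in\mathcal P},\qquad \mathcal D(v)=\|S(v^\xi h)-Tv\|\le2\|v\|.
\]
The map $(F_0,(F_\lambda)_\lambda)\mapsto(F_0,(S|F_\lambda|)_\lambda)$ is nonexpansive and sends $W(v^\xi h)$ to $S(v^\xi h)$. The image of $F$ agrees with $Tv$ on the paths that do not begin in $\Lambda^\sharp$. On the subtree of $\lambda\in\Lambda^\sharp$ this image equals $S((v_\lambda)^\xi h)$, because $h\ge0$, whereas $Tv$ equals $Tv_\lambda$. Hence
\[
\mathcal D(v)\le\eps\|v\|+\Big(\sum_{\lambda\in\Lambda^\sharp}\mathcal D(v_\lambda)^2\Big)^{1/2}.
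\]
Iterating with Minkowski's inequality, we obtain $\mathcal D(g)\le n\eps+2|Z_n(g,\xi)|$.

To bound the last term we use positivity, as in \cite{G}. The Fourier coefficients of $g_p$ are bounded by its mean, so for every integer $K\ge1$,
\[
\|g_p\|^2\le(2K+1)\wh{g_p}(0)^2+K^{-2}\|g_p'\|^2.
\]
We sum over $p\in\Lambda^i$ and average over $0\le i<n$. Since $|Z_i|$ is nonincreasing and $\sum_{p\in\Lambda^i}\|g_p'\|^2\le G^2$, this gives $|Z_n|^2\le(2K+1)/n+G^2/K^2$. With $K=\lceil(nG^2)^{1/3}\rceil$ and $n=\lceil G^{1/4}\eps^{-3/4}\rceil$ we conclude that $\mathcal D(g)\le C(G\eps)^{1/4}$.

The same holds for the vector $\tilde T\tilde g$ built from $\tilde g,\tilde\xi,\tilde h$. Finally,
\[
\la Tg,\tilde T\tilde g\ra=\Big(\sum_p\wh{g_p}(0)\,\wh{\tilde g_p}(0)\Big)\Big(\sum_q\la S[q]h,S[q]\tilde h\ra\Big),
\]
with $p,q$ restricted as above. The first factor lies between $0$ and $\la s_\xi g,s_{\tilde\xi}\tilde g\ra$. The second differs from $\la Sh,S\tilde h\ra$ by at most $\|m^\sharp(D)h\|\,\|m^\sharp(D)\tilde h\|\le\eps^2$.
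\end{proof}

\subsection{Detecting a dilation inside one band}
We return to the filters \eqref{bank}, and write $\gamma(t)=(\gamma_j(t))_{j\in\Z}$, a unit vector of $\ell^2$. For $\xi\ge\omega_1$ the nonzero entries of $s_\xi g$ and $Z_n(g,\xi)$ do not depend on $J$.

\begin{lemma}\label{lem-band}
There are $c,w_*>0$ with the following property. Let $k\ge1$, $w=w_k\ge w_*$ and $0<\sigma\le1$. Then there exist a trigonometric polynomial $g\ge0$, of unit norm and degree at most $e^{w/6}$, and $\xi>0$ such that
\[
\omega_ke^{w/3}\le\xi<e^\sigma\xi\le\omega_ke^{w/2},\qquad \la s_\xi g,s_{e^\sigma\xi}\,g\ra\le1-c\sigma^2/w .
\]
\end{lemma}

\begin{proof}
We construct a profile that travels in the logarithm of the frequency and can be followed for a number of layers proportional to $w$. Throughout, $w$ is large and $\ell=\sqrt w$. Fix $a\in C_c^\infty(-1,1)$ which is the square of a smooth real function and satisfies $\int a^2=\pi$. For $w/16\le\rho\le w/8$ set
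\[
a_\rho(s)=\ell^{-1/2}a\Big(\frac{s+\rho}{\ell}\Big),\qquad u_\rho(x)=|x|^{-1/2}a_\rho(\log|x|),\quad |x|\le\pi .
\]
The function $u_\rho$ has unit norm in $L^2(\T)$ and is supported where $e^{-\rho-\ell}\le|x|\le e^{-\rho+\ell}$. Consequently
\begin{equation}\label{usize}
\|u_\rho\|_{L^1}\lesssim e^{-(\rho-\ell)/2},\qquad\|u_\rho'\|\lesssim e^{\rho+\ell}.
\end{equation}

\step{Step 1. The profile travels at speed $\pi/2$.}
Let $\Pi v=\sqrt2\sum_{n>0}\wh v(n)e^{inx}$. We claim that
\begin{equation}\label{travel}
\big\||\Pi u_\rho|-u_{\rho-\pi/2}\big\|\lesssim1/w.
\end{equation}
Let $H$ be the Hilbert transform on the line, applied to $u_\rho$ extended by zero. Since $\frac12\cot(x/2)-1/x$ is bounded for $|x|\le\pi+1$, on $[-\pi,\pi]$ we have
\[
\Pi u_\rho=(u_\rho+iHu_\rho)/\sqrt2+O(\|u_\rho\|_{L^1}),
\]
and the error is exponentially small. As $u_\rho$ is even and $Hu_\rho$ is odd, it suffices to consider $x=e^s>0$. A change of variables gives
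\[
e^{s/2}Hu_\rho(e^s)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{e^{r/2}}{\sinh r}\,a_\rho(s-r)\,dr .
\]
This convolution has the unimodular multiplier
\[
\frac2\pi\int_0^\infty\frac{\sinh((1/2-i\zeta)r)}{\sinh r}\,dr=\tan\Big(\frac\pi4-\frac{i\pi\zeta}2\Big)=1-i\pi\zeta+O(\zeta^2).
\]
It therefore equals $a_\rho-\pi a_\rho'$, up to an error of $L^2$ norm $O(\|a_\rho''\|)=O(\ell^{-2})$. For all real $y$ we have $\sqrt{(1+(1-y)^2)/2}=1-y/2+O(y^2)$, so that
\[
\tfrac1{\sqrt2}\big|a_\rho+i(a_\rho-\pi a_\rho')\big|=a_\rho-\tfrac\pi2a_\rho'+O\big((a_\rho')^2/a_\rho\big),
\]
where the last term is understood to vanish with $a_\rho$. It has norm $O(\ell^{-2})$ because $a$ is a square. By Taylor's formula, $a_\rho-\frac\pi2a_\rho'$ differs from $a_{\rho-\pi/2}$ by $O(\ell^{-2})$ in $L^2$. This proves \eqref{travel}.

\step{Step 2. One layer.}
Let $I=[t_k+w/3,t_k+2w/3]$. For $t,t'\in[t_k,t_{k+1}]$, the product $\la\gamma(t),\gamma(t')\ra$ is the cosine of the difference of the corresponding values of $\theta$. Hence, for $t\in I$,
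\begin{equation}\label{curve}
1-\la\gamma(t),\gamma(t')\ra\lesssim\frac{(t-t')^2}{w^2}\quad(t'\in\R),\qquad
1-\la\gamma(t),\gamma(t')\ra\gtrsim\frac{(t-t')^2}{w^2}\quad(t'\in I).
\end{equation}
Let $\omega_ke^{w/3}\le\xi\le\omega_ke^{w/2}$, so that $t=\log\xi+\rho\in I$. Then $\sum_j\gamma_j(t)W_{j,\xi}=\Pi\Gamma$, where $\Gamma$ is the multiplier
\[
\Gamma(0)=0,\qquad\Gamma(n)=\la\gamma(t),\gamma(\log|n\xi|)\ra\quad(n\ne0).
\]
By \eqref{usize}, for $r\ge0$ the Fourier coefficients of $u_\rho$ with $|\log|n|-\rho|\ge\ell+r$ carry energy $O(e^{-r})$. Thus $\sum_{n\ne0}(\log|n|-\rho)^4|\wh{u_\rho}(n)|^2\lesssim\ell^4$, and \eqref{curve} gives $\|\Gamma u_\rho-u_\rho\|\lesssim\ell^2/w^2=1/w$. For real $v$ we have $\re\la\Pi\Gamma v,\Pi u_\rho\ra=\la v,\Gamma u_\rho\ra$. Together with \eqref{travel}, this yields
\begin{equation}\label{onelayer}
\begin{split}
\sum_j\gamma_j(t)\la|W_{j,\xi}\,v|,u_{\rho-\pi/2}\ra&\ge\la|\Pi\Gamma v|,|\Pi u_\rho|\ra-O(\|v\|/w)\\
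&\ge\la v,u_\rho\ra-C\|v\|/w .
\end{split}
\end{equation}

\step{Step 3. Iteration.}
Let $n=\lfloor\delta w\rfloor$, with $0<\delta\le1/32$ to be chosen, and let $\rho_i=w/8-i\pi/2$ for $0\le i\le n$. Let $g$ be the normalized Fej\'er mean of $u_{\rho_0}$ of degree $\lfloor e^{w/6}\rfloor$. By \eqref{usize}, $\|g-u_{\rho_0}\|$ is exponentially small. Consider the nonnegative unit vectors
\[
Y_i(\xi)=\gamma(\log\xi+\rho_0)\otimes\dots\otimes\gamma(\log\xi+\rho_{i-1}),
\]
indexed by the paths of length $i$, and put $Q_i=\sum_{|p|=i}Y_i(\xi)_p\la g_p,u_{\rho_i}\ra$. Then $Q_0=\la g,u_{\rho_0}\ra\ge1-C/w$. By \eqref{onelayer} and the Cauchy--Schwarz inequality, $Q_{i+1}\ge Q_i-C/w$. Hence $\la Y_n(\xi),Z_n(g,\xi)\ra\ge Q_n\ge1-2C\delta$. We fix $\delta$ so small that this implies
\[
|Z_n(g,\xi)-Y_n(\xi)|\le1/4\qquad\text{for all }\xi\in[\omega_ke^{w/3},\omega_ke^{w/2}].
\]

Now set $\xi_j=\omega_ke^{w/3+j\sigma}$ for $0\le j\le N=\lceil C_1\sqrt w/\sigma\rceil$. For large $w$ these points lie in the above interval. By \eqref{curve}, for some $c'>0$,
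\[
\la Y_n(\xi_0),Y_n(\xi_N)\ra\le(1-c'C_1^2/w)^n\le1/2,
\]
provided that the constant $C_1$ is large enough. It follows that $|Z_n(g,\xi_0)-Z_n(g,\xi_N)|\ge1/2$. For some $j<N$ we therefore have
\[
|Z_n(g,\xi_j)-Z_n(g,\xi_{j+1})|\ge\frac1{2N}\gtrsim\frac\sigma{\sqrt w}.
\]
We take $\xi=\xi_j$ and apply \eqref{hell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unstable}]
Fix small $\sigma,\delta>0$ and write $\tilde f=f(e^\sigma\cdot)$. Choose a band-limited Schwartz function $h_0\ge0$ with $\|h_0\|=1$ and $\|xh_0\|\le\delta$. We construct $h_n=g_n^{\xi_n}h_{n-1}$, where the $g_n\ge0$ are trigonometric polynomials of unit norm, in such a way that $\kappa_n=\cor(h_n,\tilde h_n)\to0$ uniformly in $J$.

At each step we use Lemma \ref{lem-product} with $\tilde g=g$, $\tilde\xi=e^\sigma\xi$ and $\Lambda^\sharp=\{j:j\ge k\}$ for some large $k$. If $M\le\omega_{k-1}$, $\xi\ge\omega_k$ and $\xi>2M$, then $m^\sharp$ vanishes on $[-M,M]$ and coincides with $m$ at the nonzero multiples of $\xi$ and $\tilde\xi$. By \eqref{symbol}, condition \eqref{defect} holds with $\eps\lesssim M/\xi$.

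Suppose first that $w_k\to\infty$. Let $k_n=k_1+2(n-1)$, where $k_1$ is large and its parity is such that $\sum_n1/w_{k_n}=\infty$. Take $g_n,\xi_n$ from Lemma \ref{lem-band} with $k=k_n$. By induction, the spectra of $h_{n-1}$ and $\tilde h_{n-1}$ lie in $[-M,M]$ with $M=\omega_{k-1}$, because $\omega_{k-1}+\omega_ke^{2w_k/3}\le\omega_{k+1}$. Here $\eps\lesssim e^{-w_k/3}$ and $G\lesssim e^{w_k/6}$, so that
\begin{equation}\label{recursion}
\kappa_n\le\Big(1-\frac{c\sigma^2}{w_{k_n}}\Big)\kappa_{n-1}+Ce^{-w_{k_n}/24}.
\end{equation}
The last term is $o(1/w_{k_n})$ and $\sum_n1/w_{k_n}=\infty$, hence $\kappa_n\to0$.

Otherwise there is an integer $N$ such that $w_k\le N\sigma$ for infinitely many $k$. For such $k$ we have $\gamma(t_k)\perp\gamma(t_k+N\sigma)$, so there is $\xi\ge\omega_k$ with $|\gamma(\log\xi+\sigma)-\gamma(\log\xi)|\ge\sqrt2/N$. The function $g=\sqrt{2/3}\,(1+\cos)$ satisfies $Z_1(g,\xi)=\gamma(\log\xi)/\sqrt3$. We take $g_n=g$ and, once $h_{n-1}$ is given, choose $k$ so large that \eqref{hell} and Lemma \ref{lem-product} give $\kappa_n\le(1-\frac1{3N^2})\kappa_{n-1}+1/n$. Again $\kappa_n\to0$.

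It remains to localize. The identity \eqref{exactnorm} does not require $h\ge0$, so $\|h_n\|=1$ and $\|xh_n\|=\|xh_0\|\le\delta$. Let $\chi\in C_c^\infty(-1,1)$, with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Then $f=\chi h_n$ satisfies $\|f-h_n\|\le2\delta$, whence $\cor(f,\tilde f)\lesssim\delta$ for large $n$. Moreover $\tilde f=L_\tau f$ with
\begin{equation}\label{dilation}
\tau(x)=(1-e^\sigma)\,x\,\chi(x/4).
\end{equation}
Since $S_J$ preserves the norm and $\|\tilde f\|=e^{-\sigma/2}\|f\|$, the theorem follows by normalizing $f$ and letting $\sigma,\delta\to0$.
\end{proof}

\begin{remark}\label{rem-radial}
Analyticity is essential in Theorem \ref{thm-stable}. For the radial filters $\wh\psi_k(\omega)=\gamma_k(\log|\omega|)$, in any dimension, the conclusion of Theorem \ref{thm-unstable} holds for every regular sequence. Indeed, $\Pi$ is then absent from the proof of Lemma \ref{lem-band}, and we can take $\ell=1$ and $\rho_i=\rho_0$ for all $i$. The loss in \eqref{onelayer} becomes $O(w^{-2})$. With $n=\lfloor\delta w^2\rfloor$ and $N=\lceil C_1/\sigma\rceil$ we obtain the bound $1-c\sigma^2$ in place of $1-c\sigma^2/w$.
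\end{remark}

\section{Stability results when the series converges}\label{sec-stable}

We deduce Theorem \ref{thm-stable} from the following more general estimate.

\begin{proposition}\label{prop-general}
Consider a filter bank on $\R$, with $\Lambda=\{1,2,\dots\}$, whose symbol is smooth and satisfies \eqref{symbol}. Suppose that $\wh\phi$ has compact support and that
\[
\supp\wh\psi_k\subset[\omega_k^-,\omega_k^+]\subset[1,\infty),\qquad\sum_k(\omega_k^-)^{-\beta}\log(e+\omega_k^+)<\infty\quad\text{for every }\beta>0.
\]
Set
\[
\eta_j=\sup_{2^j\le|\omega|\le2^{j+1}}|\omega m'(\omega)|,\qquad\mathcal E(R)=1+\sum_{j\ge0}\eta_j^2\min\{1,2^{-j}R\}.
\]
If $0<\alpha<1$, $\|\tau'\|_{L^\infty}\le1/2$ and $f\in H^1$ satisfies $\|f'\|\le R\|f\|$, then
\[
\|S(L_\tau f)-Sf\|\lesssim\mathcal E(R)^{1/2}\|\tau\|_{C^{1+\alpha}}\|f\|.
\]
\end{proposition}

Let us outline the argument. In \cite{M,NT} the commutator errors of the layers are added by the triangle inequality, which produces the mixed norm. We instead split each error into a part orthogonal to the range of $W$ and a part in that range. The orthogonal parts add in square, and they are controlled by the energy that the whole network carries in each octave. The other parts gain regularity, and they will be summed one channel at a time.

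The first lemma provides the energy bounds. Positive kernels were used to track the scattering energy in \cite{M,W}. Here we rely on a weak form of Carleman's inequality for analytic functions \cite{C}, which needs no information on the bandwidth of the filters.

\begin{lemma}\label{lem-drift}
Suppose that every $\wh\psi_k$ is supported in $[1,\infty)$, and let $\|f'\|\le R\|f\|$. Define the measures
\[
d\nu_n=\frac1{2\pi}\sum_{p\in\Lambda^n}|\wh{U[p]f}(\omega)|^2\,d\omega,\qquad\nu=\sum_{n\ge0}\nu_n .
\]
Then $\nu([-1,1])\le\|f\|^2$ and, with absolute constants,
\begin{gather}
\nu(\{2^j\le|\omega|\le2^{j+1}\})\lesssim\min\{1,2^{-j}R\}\|f\|^2,\label{occupation}\\
\sum_{n\ge0}\|U[\Lambda^n]f\|\lesssim\log(e+R)\|f\|.\label{lifetime}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds because $\wh\phi=1$ on $[-1,1]$. For $y>0$ let
\[
P_y(x)=\frac y{\pi(x^2+y^2)},\qquad Q_y(x)=\frac y{\pi(y-ix)^2}.
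\]
Then $|Q_y|=P_y$, $\wh P_y(\omega)=e^{-y|\omega|}$ and $\wh Q_y(\omega)=2y\omega e^{-y\omega}\mathbf 1_{\{\omega>0\}}$. We claim that every $F\in L^2$ with spectrum in $[0,\infty)$ satisfies, pointwise,
\begin{equation}\label{carleman}
|F*P_y|^2+\tfrac14|F*Q_y|^2\le(|F|*P_y)^2 .
\end{equation}
At a given point we may assume that $F*P_y$ is real, after multiplying $F$ by a unimodular constant. Since $\overline F*Q_y=0$, we have $F*Q_y=2i(\im F)*Q_y$. The left-hand side of \eqref{carleman} is thus at most $(|\re F|*P_y)^2+(|\im F|*P_y)^2$, and Minkowski's inequality proves the claim.

Put $a(t)=1-e^{-2|t|}$ and $b(t)=t^2e^{-2|t|}$, so that $0\le b\le a$. We integrate \eqref{carleman} and use that $F$ and $|F|$ have the same norm. This gives
\[
\int a(y\omega)\,\big|\wh{|F|}(\omega)\big|^2d\omega\le\int(a-b)(y\omega)\,|\wh F(\omega)|^2d\omega .
\]
Apply this to $F=W_kU[p]f$ and sum over $k$ and $p\in\Lambda^n$. By \eqref{LP} and the evenness of $\nu_n$,
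\begin{equation}\label{drift}
\int a(y\omega)\,d\nu_{n+1}\le\int(a-b)(y\omega)\,d\nu_n .
\end{equation}
Summing over $n$ we get $\int b(y\omega)\,d\nu\le\int a(y\omega)\,d\nu_0\le\min\{1,2yR\}\|f\|^2$. The choice $y=2^{-j}$ proves \eqref{occupation}.

If we integrate \eqref{drift} against $y^{-3/2}dy$ instead, we obtain $\int|\omega|^{1/2}d\nu_{n+1}\le q\int|\omega|^{1/2}d\nu_n$ with an absolute constant $q<1$. Hence
\[
\|U[\Lambda^{n+1}]f\|^2\le\nu_n(\{|\omega|\ge1\})\le\min\{1,q^nR^{1/2}\}\|f\|^2,
\]
and \eqref{lifetime} follows.
\end{proof}

The second lemma combines a classical commutator expansion with a cancellation due to \eqref{LP}. We regard $W$ as a real-linear isometry defined on real functions. Adjoints and orthogonality refer to the inner product $\re\la\cdot,\cdot\ra$. In particular, $WW^*$ is the orthogonal projection onto the range of $W$.

\begin{lemma}\label{lem-comm}
Assume \eqref{symbol}. Let $X=b\,\partial_x$, where $b$ is real and $\|b\|_{C^{1+\alpha}}\le1$. Let $V$ be the multiplier with symbol $\omega m'(\omega)$, and let $\beta=\alpha/4$. For real $u\in H^1$,
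\[
\|[W,X]u\|\lesssim\|Vu\|+\|u\|_{H^{-\beta}},\qquad\|W^*[W,X]u\|_{H^\beta}\lesssim\|u\|_{H^{-\beta}}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_0$ be the Fourier projection onto $|\omega|\le1$, and $\Delta_j$ the one onto $2^{j-1}<|\omega|\le2^j$ for $j\ge1$. We claim that both $T_1=[W,X]-b'V$ and $T_2=[W,b']$ satisfy
\begin{equation}\label{blocks}
\|\Delta_iT\Delta_j\|_{L^2\to L^2}\lesssim2^{-\alpha\max\{i,j\}}.
\end{equation}
If $|i-j|\ge3$, only the frequencies of $b$ of size $\gtrsim2^{\max\{i,j\}}$ contribute. Hence $\|\Delta_i\,b\,\Delta_j\|\lesssim2^{-(1+\alpha)\max\{i,j\}}$ and $\|\Delta_i\,b'\Delta_j\|\lesssim2^{-\alpha\max\{i,j\}}$, so each term of $T_1$ and $T_2$ obeys \eqref{blocks}.

If $|i-j|\le2$, we may multiply $m$ by a smooth cutoff at scale $2^j$ that equals $1$ on both frequency regions. We take it supported in an annulus, or in a ball if $j\le2$. By \eqref{symbol}, the resulting $\ell^2$-valued kernel $\mathcal K$ satisfies $|\mathcal K(x)|\lesssim2^j(1+2^j|x|)^{-3}$. The two operators become
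\begin{align*}
T_1u(x)&=\int\mathcal K(x-y)\big(b(y)-b(x)-b'(x)(y-x)\big)u'(y)\,dy,\\
T_2u(x)&=\int\mathcal K(x-y)\big(b'(y)-b'(x)\big)u(y)\,dy .
\end{align*}
The factors involving $b$ are bounded by $|x-y|^{1+\alpha}$ and $|x-y|^\alpha$, respectively. Young's inequality and $\|(\Delta_ju)'\|\le2^j\|u\|$ now give \eqref{blocks}.

By \eqref{blocks}, the operators $T_1$, $T_2$ and $T_2^*$ are bounded from $H^{-\beta}$ to $H^\beta$. The first estimate follows. For the second, we write
\[
W^*[W,X]=W^*T_1-T_2^*V+b'\,W^*V,
\]
and check that $W^*V=0$. By \eqref{LP} we have $|m(\omega)|^2+|m(-\omega)|^2=2$. As $m$ is real, the function $\omega\la m(\omega),m'(\omega)\ra=\frac12\omega(|m|^2)'(\omega)$ is therefore odd. On the other hand, $\re(\wh v\,\overline{\wh u})$ is even for real $u,v$. Hence $\re\la Wv,Vu\ra=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-general}]
We argue in four steps.

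\step{Step 1. Linearization.}
For $0\le t\le1$ let $f_t=(L_\tau f)\circ(\mathrm{id}-t\tau)^{-1}$. This is a $C^1$ curve in $L^2$ from $L_\tau f$ to $f$, with $\|f_t\|\approx\|f\|$ and $\|f_t'\|\approx\|f'\|$. It satisfies
\[
\partial_tf_t=b_t\,f_t',\qquad b_t=\tau\circ(\mathrm{id}-t\tau)^{-1}.
\]
Since $b_t'=(\tau'/(1-t\tau'))\circ(\mathrm{id}-t\tau)^{-1}$, we have $\|b_t\|_{C^{1+\alpha}}\lesssim B:=\|\tau\|_{C^{1+\alpha}}$.

The curves $Sf_t$ and $u_p=U[p]f_t$, $p\in\mathcal P$, are Lipschitz with values in Hilbert spaces. For almost every $t$ they are all differentiable. We fix such a $t$ and set $X=b_t\partial_x$. It suffices to prove that
\begin{equation}\label{derivative}
\|\partial_tSf_t\|\lesssim B\,\mathcal E(R)^{1/2}\|f\|.
\end{equation}
By Lemma \ref{lem-drift}, applied to $f_t$,
\begin{equation}\label{sums}
\sum_p\|u_p\|_{H^{-\beta}}^2\lesssim\|f\|^2,\qquad\sum_p\|Vu_p\|^2\lesssim\mathcal E(R)\|f\|^2 .
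\end{equation}

For $F=W_ku_p$, let $z_{pk}=\overline F/|F|$ where $F\ne0$, and $z_{pk}=0$ elsewhere. By dominated convergence, the one-sided $t$-derivatives of $|F|$ in $L^2$ are $\re(z_{pk}\partial_tF)\pm|\partial_tF|\mathbf 1_{\{F=0\}}$. They coincide, so $\partial_tu_{pk}=\re(z_{pk}\partial_tF)$. The chain rule in $H^1$ gives $Xu_{pk}=\re(z_{pk}XF)$. Therefore the real functions $h_p=\partial_tu_p-Xu_p$ solve
\begin{equation}\label{linear}
h_\emptyset=0,\qquad h_{pk}=\re\big(z_{pk}(W_kh_p+e_{p,k})\big)\quad(k\ge1),
\end{equation}
with sources $e_p=(e_{p,k})_{k\ge0}=[W,X]u_p$. Here the index $0$ refers to $W_0=A$. The derivative of the output is
\[
\partial_tAu_p=(Ah_p+e_{p,0})+XAu_p .
\]
As $\wh\phi$ has compact support, $\|XAu_p\|\lesssim B\|u_p\|_{H^{-\beta}}$. By \eqref{sums}, these terms contribute $O(B\|f\|)$ to \eqref{derivative}.

\step{Step 2. Energy estimates for the linear system.}
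We freeze the functions $z_{pk}$ and allow arbitrary sources $e=(e_p)$ in \eqref{linear}. Put
\[
\mathcal N(e)=\Big(\sum_p\|Ah_p+e_{p,0}\|^2\Big)^{1/2}.
\]
Each output $Ah_p+e_{p,0}$ is a real-linear function of finitely many $e_{q,k}$, so $\mathcal N$ is countably subadditive. At every node,
\[
\|Ah_p+e_{p,0}\|^2+\sum_{k\ge1}\|h_{pk}\|^2\le\|Wh_p+e_p\|^2=\|h_p\|^2+\|e_p\|^2+2\re\la Wh_p,e_p\ra .
\]
If all the cross terms vanish, the sum over the layers telescopes and gives
\begin{equation}\label{l2}
\mathcal N(e)^2\le\sum_p\|e_p\|^2 .
\end{equation}
This applies when every $e_p$ is orthogonal to the range of $W$. It also applies when the sources lie in a single layer, because $h_p=0$ in that layer. For arbitrary sources we deduce that
\begin{equation}\label{l1}
\mathcal N(e)\le\sum_{n\ge0}\Big(\sum_{p\in\Lambda^n}\|e_p\|^2\Big)^{1/2}.
\end{equation}

\step{Step 3. The orthogonal part.}
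Return to $e_p=[W,X]u_p$, and set $v_p=W^*e_p$. We decompose
\[
e_p=e_p^\perp+\sum_{k\ge0}e_p^{(k)},
\]
where $e_p^\perp=e_p-Wv_p$, and $e_p^{(k)}$ has $k$-th component $W_kv_p$ and no other. By \eqref{l2}, Lemma \ref{lem-comm} and \eqref{sums},
\[
\mathcal N(e^\perp)^2\le\sum_p\|e_p\|^2\lesssim B^2\mathcal E(R)\|f\|^2 .
\]

\step{Step 4. The part in the range of $W$.}
The sources $e^{(0)}$ do not propagate, so $\mathcal N(e^{(0)})^2=\sum_p\|Av_p\|^2\lesssim B^2\|f\|^2$. Now fix $k\ge1$. By Lemma \ref{lem-comm},
\begin{equation}\label{gain}
\|e_p^{(k)}\|\lesssim(\omega_k^-)^{-\beta}\|v_p\|_{H^\beta}\lesssim B(\omega_k^-)^{-\beta}\|u_p\|_{H^{-\beta}}.
\end{equation}
Let $\mathcal Q_k$ be the set of paths $q=q^-k$ such that $q^-$ does not contain the letter $k$. For $q\in\mathcal Q_k$, let $e^{[q]}$ consist of the sources $e_p^{(k)}$ for which either $p=q^-$ or $p$ begins with $q$. These families partition $e^{(k)}$. The outputs generated by $e^{[q]}$ are carried by the paths that begin with $q$, and these subtrees are disjoint. Hence
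\[
\mathcal N(e^{(k)})^2=\sum_{q\in\mathcal Q_k}\mathcal N(e^{[q]})^2 .
\]
The function $u_q$ is the modulus of a function with spectrum in $[0,\omega_k^+]$, so $\|u_q'\|\le\omega_k^+\|u_q\|$. By \eqref{l1}, \eqref{gain} and \eqref{lifetime},
\begin{align*}
\mathcal N(e^{[q]})&\lesssim B(\omega_k^-)^{-\beta}\Big(\|u_{q^-}\|_{H^{-\beta}}+\sum_{n\ge0}\|U[\Lambda^n]u_q\|\Big)\\
&\lesssim B(\omega_k^-)^{-\beta}\big(\|u_{q^-}\|_{H^{-\beta}}+\log(e+\omega_k^+)\|u_q\|\big).
\end{align*}
No path of $\mathcal Q_k$ extends another one, so $\sum_{q\in\mathcal Q_k}\|u_q\|^2\le\|f_t\|^2$. The paths $q^-$ are distinct, so \eqref{sums} applies to them. We conclude that
\[
\mathcal N(e^{(k)})\lesssim B(\omega_k^-)^{-\beta}\log(e+\omega_k^+)\|f\|.
\]
This is summable in $k$ by assumption, and \eqref{derivative} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
Proposition \ref{prop-general} applies to $S_0$ for every regular sequence, with $\omega_k^\pm=\omega_{k\pm1}$. Indeed, $\omega_k$ grows at least geometrically, and $t_{k+1}\le t_{k-1}+Cw_{k-2}\lesssim t_{k-1}$ for $k\ge2$. The band $[\omega_k,\omega_{k+1}]$ meets $O(w_k)$ octaves, and $|\omega m'(\omega)|\lesssim1/w_k$ on it. The octaves with $2^{j+1}>R$ contribute $O(1)$ to $\mathcal E(R)$. Therefore
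\begin{equation}\label{ER}
\mathcal E(R)\lesssim1+\Sigma(R).
\end{equation}
If the series converges, this is bounded. By density and \eqref{mono},
\begin{equation}\label{uniform}
\|S_J(L_\tau f)-S_Jf\|\lesssim\|\tau\|_{C^{1+\alpha}}\|f\|,\qquad f\in L^2(\R),\quad J\ge0 .
\end{equation}
Finally, $L_\tau f=L_{\tau-\tau(0)}g$ with $g=f(\cdot-\tau(0))$. We apply \eqref{uniform} to $g$ and $\tau-\tau(0)$, and use \eqref{mono} to compare $S_Jg$ with $S_Jf$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mallat}]
If the series diverges, \eqref{goal} fails by Theorem \ref{thm-unstable}. Suppose that it converges, and let $\supp f\subset[-r,r]$. Let $x_0$ be the fixed point of $\tau$. Replacing $\tau$ by $\tau(\cdot+x_0)-x_0$ only translates $L_\tau f$, so we may assume that $\tau(0)=0$. Take $\chi\in C_c^\infty(\R)$, with $0\le\chi\le1$ and $\chi=1$ on $[-2r,2r]$. Since $|\tau(x)|\le\|\tau'\|_{L^\infty}|x|\le|x|/2$, we have
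\[
L_\tau f=L_{\chi\tau}f,\qquad\|\chi\tau\|_{C^{1+\alpha}}\le C_r\big(\|\tau'\|_{L^\infty}+|\tau'|_{C^\alpha}\big).
\]
If the right-hand side is at most $1/2$, we use \eqref{uniform} and let $J\to\infty$. Otherwise the trivial bound $\|\Phi(L_\tau f)-\Phi(f)\|\le3\|f\|$ suffices. The estimate \eqref{goal} follows because $|\tau'|_{C^\alpha}\lesssim\|\tau'\|_{L^\infty}+\|\tau''\|_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The upper bound follows from Proposition \ref{prop-general} and \eqref{ER}. For the lower bound we use the first construction in the proof of Theorem \ref{thm-unstable}, with a small fixed $\delta$. Since $w_k/\log k\to\infty$, we can start at a fixed index of either parity so that the error terms in \eqref{recursion} add up to at most $1/8$. We stop at the last $n$ with $\omega_{k_n+1}\le R$. Then $h_n$ has spectrum in $[-R,R]$ and, for one of the two parities and large $R$,
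\[
\kappa_n\le\exp(-c\sigma^2\Sigma(R)/3)+1/8 .
\]
Taking $\sigma=C_1\Sigma(R)^{-1/2}$ with $C_1$ large, we get $\kappa_n\le1/4$, hence $\|S_0\tilde h_n-S_0h_n\|\ge3/4$. With $\tau$ as in \eqref{dilation} we have $\|L_\tau h_n-\tilde h_n\|\lesssim\|xh_n\|\le\delta$ and $\|\tau\|_{C^{1+\alpha}}\lesssim\sigma$. Thus $C(R)\gtrsim1/\sigma$.
\end{proof}

\section{Obstructions in higher dimension and for $C^1$ deformations}

\begin{proof}[Proof of Theorem \ref{thm-nogo}]
Set $\mu_\lambda(\omega)=(\wh\psi_\lambda(\omega)+\wh\psi_\lambda(-\omega))/\sqrt2$ and $\mu=(\mu_\lambda)_{\lambda\in\Lambda}$. At most one of the two terms is nonzero, so $|\mu|^2=1-\wh\phi^{\,2}$, which tends to $1$ at infinity. We distinguish whether or not
\begin{equation}\label{slow}
\sup_{|\zeta|\le1}|m(\xi+\zeta)-m(\xi)|\to0\qquad\text{as }|\xi|\to\infty .
\end{equation}

\step{Step 1. The case where \eqref{slow} fails.}
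Here a deformation moves energy between channels of the first layer, which is the mechanism of \cite{GT}. Let $|\xi|$ be large and $|\zeta|\le1$. By the cone condition, each $\wh\psi_\lambda$ vanishes either at both $\xi$ and $\xi+\zeta$, or at both $-\xi$ and $-\xi-\zeta$. Hence there are $c_1>0$, $|\xi_n|\to\infty$ and $0<|\zeta_n|\le1$ such that $|\mu(\xi_n+\zeta_n)-\mu(\xi_n)|\ge c_1$.

By smoothing a sawtooth function we find a real $\vartheta\in C^\infty(\T)$ with $\|e^{i\vartheta(t)}-e^{it}\|\le c_1/4$. The fields $\tau_n(x)=-\vartheta(\zeta_n\cdot x)\,\xi_n/|\xi_n|^2$ tend to $0$ in every $C^N$. Fix a real $h\in C_c^\infty(\R^d)$ of unit norm, and put $f_{\xi,r}(x)=\sqrt2\,r^{-d/2}h(x/r)\cos(\xi\cdot x)$ for $\xi\neq0$. As $r\to\infty$ we have $\|f_{\xi,r}\|\to1$, $\|W_\lambda f_{\xi,r}\|\to\mu_\lambda(\xi)$ and
\[
\limsup_{r\to\infty}\|L_{\tau_n}f_{\xi_n,r}-f_{\xi_n+\zeta_n,r}\|\le\sqrt2\,c_1/4 .
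\]
By norm preservation, the part of $Sf$ on the paths beginning with $\lambda$ has norm $\|W_\lambda f\|$. It follows that $\|S(L_{\tau_n}f_{\xi_n,r})-Sf_{\xi_n,r}\|\ge c_1/2$ for large $r=r(n)$. This proves both (a) and (b) in this case.

\step{Step 2. A consequence of \eqref{slow}.}
From now on we assume \eqref{slow}. Let $h,\tilde h\ge0$ be nonzero $L^2$ functions, and let $g,\tilde g\ge0$ be smooth functions of unit norm on $\T$. As $|\xi|,|\tilde\xi|\to\infty$, we have $\|g^\xi h\|\to\|h\|$ and
\begin{equation}\label{softproduct}
\cor(g^\xi h,\tilde g^{\tilde\xi}\tilde h)\le\la s_\xi g,s_{\tilde\xi}\tilde g\ra\cor(h,\tilde h)+o(1).
\end{equation}
Indeed, $g$ and $\tilde g$ are bounded, so after convolving $h$ and $\tilde h$ with a Fej\'er kernel we may assume that their spectra lie in a ball $|\omega|\le M$. Given $\eps>0$, Dini's theorem and \eqref{LP} provide a cofinite set $\Lambda^\sharp$ with $|m^\sharp|\le\eps$ on this ball. The finitely many remaining components of $m$ vanish at infinity. Together with \eqref{slow}, this gives \eqref{defect} for large $|\xi|$ and $|\tilde\xi|$, and Lemma \ref{lem-product} applies.

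\step{Step 3. Rotations, for $d\ge2$.}
Let $O$ be the rotation by $\pi/N$ in a fixed coordinate plane, with $N>\pi/c_0$, and let $\xi\ne0$ lie in that plane. For each $\lambda$ there is $0\le j<N$ such that $|O^j\xi\cdot e_\lambda|<c_0|\xi|$, and then $\mu_\lambda(O^j\xi)=0$. Therefore
\[
|\mu(\xi)|^2\le\sum_{0\le j<N}|\mu(O^j\xi)-\mu(\xi)|^2 .
\]
By the triangle inequality, there are arbitrarily large $\xi$ with $|\mu(O\xi)-\mu(\xi)|\ge\frac12N^{-3/2}$.

The function $g=\sqrt{2/3}\,(1+\cos)$ satisfies $Z_1(g,\xi)=\mu(\xi)/\sqrt3$, and $(g^\xi h)\circ O^{-1}=g^{O\xi}\,(h\circ O^{-1})$. We start from a smooth nonnegative function with support in the unit ball, and multiply it successively by factors $g^\xi$, with $\xi$ as above and large enough at each stage. By \eqref{hell} and \eqref{softproduct}, each factor reduces the correlation with the rotated signal by a fixed proportion, up to an arbitrarily small error. After finitely many steps we obtain $f$, supported in the unit ball, with $\cor(f,f\circ O^{-1})\le1/N$.

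For large $N$ we have $f\circ O^{-1}=L_\tau f$ with $\tau(x)=\chi(x)(x-O^{-1}x)$, where $\chi\in C_c^\infty(\R^d)$ is fixed and equals $1$ for $|x|\le2$. Letting $N\to\infty$ proves (a).

\step{Step 4. Deformations of class $C^1$, for $d=1$.}
We alternately stretch and compress the bumps of the periodic factors. Every factor is then changed, but the distortions do not accumulate.

Fix a nonzero $h\ge0$ in $C_c^\infty(-1/4,1/4)$, and $\zeta\in C_c^\infty(-1/2,1/2)$ with $\zeta(y)=y$ for $|y|\le1/4$. Let $r>1$ be a rational number close to $1$. Put $r_k=1$ for even $k$ and $r_k=r$ for odd $k$, and write $y(t)=t-\lfloor t\rfloor-1/2$. We construct smooth functions $f_k\ge0$, smooth diffeomorphisms $\Theta_k$, and sets $E_k$ with the following properties:
\begin{itemize}
\item $E_k$ is a finite union of disjoint compact intervals with rational endpoints, and it contains the support of $f_k\circ\Theta_k$;
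\item on each of these intervals $\Theta_k$ is affine, with rational coefficients and slope $r_k$;
\item $\Theta_k=\mathrm{id}$ outside $[-1/4,1/4]$, and $\|\Theta_k'-1\|_{L^\infty}\le(r-1)(1+\|\zeta'\|_{L^\infty})$.
\end{itemize}
We begin with $f_0=h$, $\Theta_0=\mathrm{id}$ and $E_0=[-1/4,1/4]$. At stage $k$ we choose a large integer $N$ such that $Nx$ and $N\Theta_k(x)/r_k$ are integers at all the endpoints $x$ of $E_k$. With $\rho=r_{k+1}/r_k$, define
\begin{align*}
\Theta_{k+1}(x)&=\Theta_k(x)+(r_{k+1}-r_k)N^{-1}\zeta(y(Nx))\mathbf 1_{E_k}(x),\\
f_{k+1}(x)&=f_k(x)\,h\big(y(Nx/r_k)/\rho\big),\\
E_{k+1}&=\{x\in E_k:\ |y(Nx)|\le1/4\}.
\end{align*}
On $E_k$ we have $N\Theta_{k+1}(x)/r_k\equiv Nx+(\rho-1)\zeta(y(Nx))$ modulo $1$. The map $y\mapsto y+(\rho-1)\zeta(y)$ is an increasing bijection of $[-1/2,1/2]$, equal to $\rho y$ for $|y|\le1/4$. It follows that
\[
f_{k+1}(\Theta_{k+1}(x))=f_k(\Theta_{k+1}(x))\,h(y(Nx)),\qquad x\in\R,
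\]
both sides being zero outside $E_k$. The three properties are thus preserved. Moreover, $f_k\circ\Theta_{k+1}\to f_k\circ\Theta_k$ in $L^2$ as $N\to\infty$.

After normalization in $L^2$, the means of the periodic factors $h(y(\cdot)/\rho)$ and $h(y(\cdot))$ have ratio $\sqrt\rho=r^{\pm1/2}$. By \eqref{hell} and \eqref{softproduct}, there is $c(r)>0$ such that, for $N$ large enough,
\[
\cor(f_{k+1},f_{k+1}\circ\Theta_{k+1})\le(1-c(r))\cor(f_k,f_k\circ\Theta_k)+2^{-k}.
\]
Hence these correlations tend to $0$. The fields $\tau=\mathrm{id}-\Theta_k$ satisfy $\|\tau\|_{C^1}\lesssim r-1$ uniformly in $k$. Letting $r\to1$, with $k$ large depending on $r$, proves (b).
\end{proof}

\begin{remark}\label{rem-wavelets}
Steps 2 and 4 use only \eqref{slow}, and not directionality. On the line, the regularity assumed in \cite[Section 2.3]{NT} gives $|\wh\phi'(\omega)|+|\wh\psi'(\omega)|\lesssim(1+|\omega|)^{-2}$ for the low-pass filter and the mother wavelet. Summing over the dyadic dilates, we find $|m'(\omega)|=O(1/|\omega|)$, so \eqref{slow} holds. Therefore \eqref{endpoint} fails for each of those wavelets and every $J$.
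\end{remark}

\end{document}
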